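\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Zeta functions for billiards via Gaussian weights]{Dynamical zeta functions for billiards via Gaussian weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider finitely many disjoint strictly convex compact obstacles in $\R^d$, $d \geqslant 2$, with smooth boundary and satisfying the non-eclipse condition. Chaubet and Petkov proved that the dynamical zeta functions $\eta_{\mathrm N}$ and $\eta_{\mathrm D}$ of the Neumann and Dirichlet problems are meromorphic on $\C$, with simple poles and integer residues. We give a short and self-contained proof. The factor $|\det(I-P_\gamma)|^{-1/2}$ is written as the trace of a product of Gaussian integral operators, and the resulting transfer operator of the billiard map is studied on $L^2$ by Fourier series. The argument needs no Grassmannian extension, no invariant bundles and no anisotropic spaces.
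\end{abstract}

\maketitle

\section{Introduction}

Let $d \geqslant 2$, $r \geqslant 3$, and let $D \subset \R^d$ be the union of pairwise disjoint compact convex obstacles $D_1,\dots,D_r$ with non-empty interior and $C^\infty$ boundary. The obstacles are strictly convex, which means, as in \cite{CP}, that their principal curvatures are positive. They satisfy the non-eclipse condition
\begin{equation}\label{eq:eclipse}
D_k \cap \operatorname{convex\ hull}(D_i \cup D_j) = \emptyset \quad \text{whenever } k \notin \{i,j\}.
\end{equation}
We write $\mathcal P$ for the set of oriented periodic billiard rays in the exterior of $D$, iterates included. A ray $\gamma \in \mathcal P$ has a period $\tau(\gamma)$, a primitive period $\tau^\sharp(\gamma)$, a repetition number $\mu(\gamma) = \tau(\gamma)/\tau^\sharp(\gamma)$, a number of reflections $m(\gamma)$ and a linearized Poincar\'e map $P_\gamma$. The dynamical zeta functions are given for $\Re s \gg 1$ by
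\[
\eta_{\mathrm N}(s) = \sum_{\gamma \in \mathcal P} \frac{\tau^\sharp(\gamma)\,\e^{-s\tau(\gamma)}}{|\det(I-P_\gamma)|^{1/2}}, \qquad
\eta_{\mathrm D}(s) = \sum_{\gamma \in \mathcal P} (-1)^{m(\gamma)} \frac{\tau^\sharp(\gamma)\,\e^{-s\tau(\gamma)}}{|\det(I-P_\gamma)|^{1/2}} .
\]

Their coefficients are those of the leading singularities of the wave trace with Neumann and Dirichlet boundary conditions \cite{GM,PS}, and Ikawa \cite{Ik1} related their singularities to the existence of infinitely many scattering resonances in a strip. Symbolic dynamics continues these series slightly beyond their abscissa of absolute convergence (see \cite{Ik2,Pe}). The continuation to the whole plane is the main theorem of Chaubet and Petkov \cite[Theorem 1]{CP}. Their proof takes the smooth model of the billiard flow built by Delarue--Sch\"utte--Weich \cite{DSW} and establishes its uniform hyperbolicity. It then lifts the flow to a Grassmannian bundle, following Faure--Tsujii \cite{FT} (see also Cvitanovi\'c--Vattay \cite{CV}), and applies the microlocal theory of open systems of Dyatlov--Guillarmou \cite{DG}.

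The purpose of this paper is to prove the same theorem without these tools.

\begin{theo}[Chaubet--Petkov]\label{thm:main}
Under the above assumptions, $\eta_{\mathrm N}$ and $\eta_{\mathrm D}$ extend meromorphically to $\C$. All their poles are simple and all their residues are integers.
\end{theo}

We treat both boundary conditions at once, by means of the function
\begin{equation}\label{eq:zeta}
\zeta(z,s) = \exp\Bigl(-\sum_{\gamma \in \mathcal P} \frac{z^{m(\gamma)}\,\e^{-s\tau(\gamma)}}{\mu(\gamma)\,|\det(I-P_\gamma)|^{1/2}}\Bigr).
\end{equation}
Its logarithmic derivative in $s$ is $\eta_{\mathrm N}$ for $z=1$ and $\eta_{\mathrm D}$ for $z=-1$.

\begin{theo}\label{thm:two}
There are entire functions $Z_+, Z_-$ on $\C^2$ and a number $s_0 \in \R$ such that, for $|z| \leqslant 1$ and $\Re s > s_0$, the series in \eqref{eq:zeta} converges absolutely, $Z_\pm(z,s) \neq 0$, and $\zeta(z,s) = Z_+(z,s)/Z_-(z,s)$.
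\end{theo}

In particular $\zeta(\pm 1,\cdot)$ is meromorphic on $\C$, which is \cite[Corollary 2]{CP}. We also recover \cite[Theorem 4]{CP}.

\begin{corr}\label{cor:q}
For an integer $q \geqslant 1$, let $\eta_q$ be the part of the series $\eta_{\mathrm N}$ formed by the rays with $m(\gamma) \in q\N$. Then $\eta_q$ extends meromorphically to $\C$, with simple poles and residues in $q^{-1}\Z$.
\end{corr}

The existence of a pole of $\eta_{\mathrm D}$ for real analytic obstacles is a separate result of \cite{CP}, which we do not consider.

Let us describe the proof. We record each segment of a ray at the point where it crosses a hyperplane separating two obstacles. In these coordinates the billiard map $F$ is a symplectic map of an open subset of $\R^{2d-2}$, and $\dd F$ strictly increases one \emph{constant} quadratic form $Q$. This is the only form of hyperbolicity that we use, and it serves twice.

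First, the generating function of $\dd F(w)$ is positive definite, so it defines a Gaussian integral operator. By Hill's formula, the product of these operators along $\gamma$ has trace $|\det(I-P_\gamma)|^{-1/2}$. Hence the square root comes from a smooth operator-valued weight over $F$ itself. Second, up to a smoothing operator, the transfer operator $L$ of $F$ equals an operator $A$ which strictly increases $Q$ on Fourier modes. The powers of $A$ have zero diagonal and involve only exponentially large frequencies. It follows that the Fredholm determinant of $(I-zL)(I-zA)^{-1}$ is entire and is given by periodic orbits.

These ingredients have earlier sources. The form $Q$ and its monotonicity are classical for dispersing billiards; see Wojtkowski \cite{Wo} and Liverani--Wojtkowski \cite{LW}. The Gaussian operators belong to Howe's oscillator semigroup \cite{Ho}. The discrete Hill formula is due to MacKay--Meiss \cite{MM} and Treschev; see \cite[Theorem 2.1]{BoT}. The use of exterior powers goes back to Atiyah--Bott and Ruelle \cite{Ru}. For scalar or finite rank weights, determinants of smooth hyperbolic maps are known to be entire by the work of Kitaev \cite{Ki}, Liverani \cite{Li} and Baladi--Tsujii \cite{BT}. The splitting of $L$ and the resulting determinant are taken from \cite{BT}, the closest work on the analytic side, and the Fourier basis was used for analytic maps of the torus by Faure--Roy \cite{FR}. For Anosov geodesic flows, the recent preprint \cite[\S10]{EW} also uses a splitting of this kind, and it obtains the Gutzwiller weight without a Grassmannian extension, through auxiliary transports on the contact distribution.

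Our contribution is to use Gaussian operators as weights for the billiard map, and to exploit the constant form $Q$ so that one elementary estimate on $L^2$ replaces the anisotropic spaces. No theorem from the works just mentioned is used. Apart from calculus and Fourier series, we need only the textbook facts on trace class operators recalled in \S\ref{subsec:gauss} and \S\ref{subsec:det}.

The billiard map and the weights are constructed in \S\ref{sec:geom}. The determinant is continued in \S\ref{sec:det}, and the three statements above are deduced in \S\ref{sec:proof}.

\section{Geometrical setting}\label{sec:geom}

Throughout, $n = d-1$ and $\nu$ is the outward unit normal to $\partial D$. Strict convexity means that $\dd\nu(b)u \cdot u > 0$ for every non-zero $u \in T_b(\partial D)$.

\subsection{The billiard map}

For $i \neq j$, a \emph{chord} of type $(i,j)$ is an oriented segment $[a,b]$, with $a \in \partial D_i$ and $b \in \partial D_j$, whose unit direction $v$ satisfies $v\cdot\nu(a) > 0 > v\cdot\nu(b)$. By convexity and \eqref{eq:eclipse}, a chord meets $D$ only at its ends. Chords of type $(i,j)$ correspond to the oriented lines which meet the interior of $D_i$ and then that of $D_j$. These lines form an open set, on which $a$ and $b$ are smooth functions by transversality.

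Choose a hyperplane $\Pi_{ij}$ strictly separating $D_i$ from $D_j$, and identify it isometrically with $\R^n$. A chord of type $(i,j)$ crosses $\Pi_{ij}$ at a point $x$. Let $\xi \in \R^n$ be the component of $v$ parallel to $\Pi_{ij}$. The coordinates $w = (x,\xi)$ identify the chords of type $(i,j)$ with a bounded open subset of $\R^{2n}$. We place the origins of the hyperplanes so that these $r(r-1)$ subsets are disjoint, and we call their union $X$. The length $\tau(w)$ of the chord $w$ is smooth on $X$, and
\[
\tau(w) \geqslant d_0 := \min_{i \neq j}\operatorname{dist}(D_i,D_j) > 0.
\]

Let $U \subset X$ be the open set of chords $[a,b]$ for which the ray reflected at $b$ begins with a chord $[b,b']$. The \emph{billiard map} is
\[
F : U \to X, \qquad F([a,b]) = [b,b'].
\]
It is smooth, and reversing time shows that it is injective. Where the iterates are defined, we put $\tau_m = \tau + \tau\circ F + \dots + \tau \circ F^{m-1}$.

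\subsection{Oriented periodic rays}\label{subsec:rays}

\begin{lemm}\label{lem:compact}
There is a compact set $K \subset U$ such that every segment of every periodic ray is a chord belonging to $K$.
\end{lemm}

\begin{proof}
Let $a \in D_i$, $b \in D_j$, $b' \in D_k$ with $i \neq j \neq k$, and let $v,v'$ be the directions of $[a,b]$ and $[b,b']$. By \eqref{eq:eclipse} we have $v \neq v'$. By compactness, $|v'-v| \geqslant 2\delta$ for some $\delta > 0$ depending only on $D$. This applies to any three consecutive points at which a periodic ray meets $\partial D$. The reflection law then gives $v'\cdot\nu(b) = -v\cdot\nu(b) = |v'-v|/2 \geqslant \delta$. Thus every segment $[a,b]$ of a periodic ray is a chord with
\[
v\cdot\nu(a) \geqslant \delta, \qquad v\cdot\nu(b) \leqslant -\delta.
\]
Let $K$ be the set of $w \in U$ such that $w$ and $F(w)$ both satisfy these inequalities. The corresponding triples $(a,b,b')$ form a closed subset of $(\partial D)^3$, so $K$ is compact.
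\end{proof}

Conversely, every periodic orbit of $F$ describes a periodic ray. A ray $\gamma$ with $m(\gamma)=m$ corresponds to exactly $m/\mu(\gamma)$ fixed points of $F^m$, namely the chords of its primitive ray. At such a point $w$ we have $\tau_m(w) = \tau(\gamma)$. Moreover $F^m$ is, near $w$, the return map along $\gamma$ to a cross-section of the billiard flow. Hence $\dd F^m(w)$ represents $P_\gamma$, and
\begin{equation}\label{eq:rays}
\sum_{m(\gamma)=m} \frac{\e^{-s\tau(\gamma)}}{\mu(\gamma)\,|\det(I-P_\gamma)|^{1/2}} = \frac1m \sum_{F^m(w)=w} \frac{\e^{-s\tau_m(w)}}{|\det(I-\dd F^m(w))|^{1/2}} .
\end{equation}

\subsection{Monotonicity}

Define $Q(u,p) = u\cdot p$ on $\R^n \times \R^n$. Let $\M$ be the set of symplectic matrices $S$ such that
\[
Q(Sy) > Q(y) \quad \text{for all } y \in \R^{2n}\setminus\{0\}.
\]
This set is stable under products, and its elements do not have $1$ as an eigenvalue. It is also stable under transposition. Indeed, if $J(u,p) = (p,-u)$, then $Q \circ J = -Q$ and $S^\top = J^{-1}S^{-1}J$, so that $Q(S^\top y) = -Q(S^{-1}Jy) > -Q(Jy) = Q(y)$ for $y \neq 0$.

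\begin{lemm}\label{lem:monotone}
For every $w \in U$ we have $\dd F(w) \in \M$.
\end{lemm}

\begin{proof}
Let $w = (x,\xi)$ and $F(w) = (x',\xi')$ have directions $v$ and $v'$, and let $b$ be the reflection point. Viewing $x$ and $x'$ as points of $\R^d$, we have
\[
b = x + tv, \qquad x' = b + t'v', \qquad v'-v = \lambda\,\nu(b), \qquad t,t',\lambda > 0.
\]
Differentiate along a curve in $U$. Then $v\cdot\dot v = v'\cdot\dot v' = \nu(b)\cdot\dot b = 0$. Since $\dot x$ is parallel to the hyperplane containing $x$, we have $\xi\cdot\dot x = v\cdot\dot x$ and $\dot\xi\cdot\dot x = \dot v\cdot\dot x$, and likewise with primes. Taking scalar products of
\[
\dot b = \dot x + \dot t\, v + t\,\dot v, \qquad \dot x' = \dot b + \dot t'\, v' + t'\,\dot v'
\]
with $v,\dot v$ and with $v',\dot v'$ respectively, we obtain
\begin{align*}
\xi'\cdot\dot x' - \xi\cdot\dot x &= \dot t + \dot t',\\
\dot\xi'\cdot\dot x' - \dot\xi\cdot\dot x &= t|\dot v|^2 + t'|\dot v'|^2 + \lambda\,\dd\nu(b)\dot b\cdot\dot b.
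\end{align*}
The first identity says that $F^*(\xi\cdot\dd x) - \xi\cdot\dd x$ is exact, so $F$ is symplectic. The right side of the second is positive unless $\dot v = 0$ and $\dot b = 0$. In that case $\dot\xi = 0$ and $\dot x = -\dot t\,v$. Since $v$ is transversal to the hyperplane, $\dot x = 0$ as well.
\end{proof}

\subsection{Gaussian weights}\label{subsec:gauss}

For a separable Hilbert space $E$, we denote by $\mathfrak S_1(E)$ the space of trace class operators and by $\|\cdot\|_1$ its norm. Recall that an integral operator on $L^2(\R^n)$ with kernel in the Schwartz space $\mathcal S(\R^{2n})$ is of trace class, and that its trace is the integral of the kernel over the diagonal. The resulting linear map $\mathcal S(\R^{2n}) \to \mathfrak S_1(L^2(\R^n))$ is continuous. (Expand the kernel in Hermite functions; the coefficients decrease rapidly.)

Let $S = \left(\begin{smallmatrix} \alpha & \beta \\ * & * \end{smallmatrix}\right) \in \M$, with blocks of size $n$. If $\beta p = 0$, then $Q$ vanishes at both $(0,p)$ and $S(0,p)$, which forces $p=0$. So $\beta$ is invertible, and each $(u,u') \in \R^{2n}$ determines linearly a unique pair $(p,p')$ with $S(u,p) = (u',p')$. The quadratic form
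\[
h_S(u,u') = u'\cdot p' - u\cdot p
\]
is positive definite, by the definition of $\M$. Introduce the operator
\[
G_S f(u) = |\det\beta|^{-1/2}\int_{\R^n} \e^{-\pi h_S(u,u')} f(u')\,\dd u'.
\]
Its kernel depends smoothly on $S \in \M$ as an element of $\mathcal S(\R^{2n})$. Hence $S \mapsto G_S$ is smooth with values in $\mathfrak S_1(L^2(\R^n))$.

\begin{lemm}\label{lem:hill}
Let $S_1,\dots,S_m \in \M$ have upper right blocks $\beta_1,\dots,\beta_m$, and let $P = S_m\cdots S_1$. Then
\[
\tr(G_{S_1}\cdots G_{S_m}) = |\det(I-P)|^{-1/2}, \qquad \sgn\det(I-P) = (-1)^n\prod_{j=1}^m \sgn\det\beta_j .
\]
\end{lemm}

\begin{proof}
Let $H$ be the symmetric matrix of the positive definite form $\sum_j h_{S_j}(u_j,u_{j+1})$ on $(\R^n)^m$, where indices are taken modulo $m$. The trace is a Gaussian integral, equal to $(\det H)^{-1/2}\prod_j|\det\beta_j|^{-1/2}$. Both claims therefore follow from Hill's formula
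\begin{equation}\label{eq:hill}
\det(I-P) = (-1)^n \det H\, \prod_{j=1}^m \det\beta_j ,
\end{equation}
which we now prove.

Suppose that $m=1$, and drop the index. For $p = \beta^{-1}(I-\alpha)u$ we have $S(u,p) = (u,p')$ for some $p'$. The linear map $u \mapsto p'-p$ is symmetric because $S$ is symplectic, and its quadratic form is $h_S(u,u)$. So this map is $H$, and
\[
(I-S)\begin{pmatrix} I & 0 \\ \beta^{-1}(I-\alpha) & I \end{pmatrix} = \begin{pmatrix} 0 & -\beta \\ -H & * \end{pmatrix}.
\]
Taking determinants gives \eqref{eq:hill}.

For general $m$, let $\mathbf S$ send $(u_j,p_j)_j \in \R^{nm}\times\R^{nm}$ to the family whose term of index $j+1$ is $S_j(u_j,p_j)$. This map is symplectic and strictly increases $\sum_j u_j\cdot p_j$, and the form $h_{\mathbf S}(u,u)$ has matrix $H$. The upper right block of $\mathbf S$ is $\operatorname{diag}(\beta_j)$ followed by a cyclic shift, so its determinant is $(-1)^{n(m-1)}\prod_j\det\beta_j$. Block elimination gives $\det(I-\mathbf S) = \det(I-P)$. It remains to apply the case $m=1$ to $\mathbf S$, with $nm$ in place of $n$.
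\end{proof}

The trace formula of \S\ref{subsec:flat} will divide by $|\det(I-P)|$. To compensate for this we use exterior powers, and set
\[
E_\pm = L^2(\R^n)\otimes\bigoplus_{(-1)^{n+j}=\pm1}\wedge^j\C^{2n}, \qquad
\rho_\pm(S) = (\sgn\det\beta)\, G_S\otimes\bigoplus_{(-1)^{n+j}=\pm1}\wedge^j S^\top .
\]
The maps $\rho_\pm : \M \to \mathfrak S_1(E_\pm)$ are smooth. Since $\sum_j(-1)^j\tr\wedge^jP^\top = \det(I-P)$, Lemma \ref{lem:hill} yields
\begin{equation}\label{eq:super}
\tr\bigl(\rho_+(S_1)\cdots\rho_+(S_m)\bigr) - \tr\bigl(\rho_-(S_1)\cdots\rho_-(S_m)\bigr) = |\det(I-P)|^{1/2}.
\end{equation}

\section{Dynamical determinants for the billiard map}\label{sec:det}

In this section $E$ is any separable Hilbert space and $W \in C_c^\infty(U;\mathfrak S_1(E))$. The product $W_m(w) = W(w)W(F(w))\cdots W(F^{m-1}(w))$ is smooth and compactly supported in the domain of $F^m$. Define
\[
\sigma_m(s) = \sum_{F^m(w)=w}\frac{\e^{-s\tau_m(w)}\tr W_m(w)}{|\det(I-\dd F^m(w))|}.
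\]
The sum is finite, because the fixed points of $F^m$ are non-degenerate by Lemma \ref{lem:monotone} and lie in $K$.

\begin{prop}\label{prop:det}
There is an entire function $Z$ on $\C^2$ such that, for each $s \in \C$ and all sufficiently small $z$,
\begin{equation}\label{eq:Z}
Z(z,s) = \exp\Bigl(-\sum_{m\geqslant1}\frac{z^m}{m}\,\sigma_m(s)\Bigr).
\end{equation}
\end{prop}

\subsection{Splitting of the transfer operator}

A homothety of the coordinates $w$ does not change the matrices $\dd F$. So we may assume that $X \subset \left]-\frac12,\frac12\right[^{2n}$, and regard $X$ as a subset of the torus $\T = \R^{2n}/\Z^{2n}$. Consider
\[
Lf = \e^{-s\tau}\,W\cdot(f\circ F), \qquad f \in L^2(\T;E),
\]
extended by zero outside $U$. As $F$ is injective and preserves volume, $L$ is a bounded operator, and it is an entire function of $s$.

Fourier series identify $L^2(\T;E)$ with $\ell^2(\Z^{2n};E)$. A bounded operator $T$ then has a matrix of blocks $T_{kl}$ acting on $E$, indexed by $k,l \in \Z^{2n}$. In particular,
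\begin{equation}\label{eq:blocks}
L_{kl} = \int_U \e^{2\pi i(l\cdot F(w) - k\cdot w)}\,\e^{-s\tau(w)}\,W(w)\,\dd w .
\end{equation}
Let $\Lambda$ be the operator which multiplies the $k$-th Fourier coefficient by $(1+|k|)^{-1}$.

For $k,l \in \R^{2n}$ we write
\[
k \succ l \quad\Longleftrightarrow\quad Q(k) - Q(l) > c\,(|k|^2+|l|^2).
\]
Since $\dd F(w)^\top \in \M$, by compactness and homogeneity we can fix $c>0$ so that $\dd F(w)^\top l \succ l$ for all $w \in \supp W$ and $l \neq 0$. Split $L = A + R$, where $A$ keeps the blocks $L_{kl}$ with $k \succ l$ and $R$ keeps the others.

\begin{lemm}\label{lem:R}
For every $N \in \N$ we have $R = \Lambda^N R_N\Lambda^N$, where $R_N$ is of trace class and is entire in $s$ for the trace norm. In particular $A = L-R$ is bounded and entire in $s$.
\end{lemm}

\begin{proof}
The gradient of the phase in \eqref{eq:blocks} is $2\pi(\dd F(w)^\top l - k)$. For $w \in \supp W$, it vanishes on the closed cone $\{(k,l) : k \not\succ l\}$ only at the origin. Its norm is therefore at least $c'(|k|+|l|)$ on this cone, with $c'>0$ independent of $w$. All derivatives of the phase are $O(|k|+|l|)$. Repeated integration by parts gives, for every $M$,
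\[
\|L_{kl}\|_1 \leqslant C_M(1+|k|+|l|)^{-M} \qquad \text{if } k \not\succ l,
\]
locally uniformly in $s$. Hence the blocks $(1+|k|)^N(1+|l|)^N R_{kl}$ have summable trace norms, locally uniformly in $s$, and they define $R_N$.
\end{proof}

The next estimate takes the place of anisotropic spaces. Put $\kappa = (1+c)^{1/4} > 1$.

\begin{lemm}\label{lem:A}
For $m \geqslant 1$ the diagonal blocks of $A^m$ vanish, and for every $N \in \N$,
\[
\|\Lambda^N A^m\Lambda^N\| \leqslant 2\,\kappa^{-N(m-2)}\,\|A\|^m .
\]
\end{lemm}

\begin{proof}
If $(A^m)_{kl} \neq 0$, there is a chain $k = k_0 \succ k_1 \succ \dots \succ k_m = l$ in $\Z^{2n}$. The integers $Q_j = Q(k_j)$ satisfy $|Q_j| \leqslant |k_j|^2$, so
\[
Q_{j-1} - Q_j > c\,(|Q_{j-1}|+|Q_j|), \qquad j = 1,\dots,m.
\]
They are strictly decreasing, whence $k \neq l$. At most one of them is zero, so at least $m/2$ are positive or at least $m/2$ are negative. Now $Q_j > 0$ implies $Q_{j-1} > (1+c)Q_j$, and $Q_{j-1} < 0$ implies $|Q_j| > (1+c)|Q_{j-1}|$. Thus $\max(|Q_0|,|Q_m|) \geqslant (1+c)^{m/2-1}$, and so $\max(|k|,|l|) \geqslant \kappa^{m-2}$.

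Let $\Theta$ be the orthogonal projection onto the frequencies $|k| < \kappa^{m-2}$. We have shown that $\Theta A^m\Theta = 0$, that is,
\[
A^m = (I-\Theta)A^m + \Theta A^m(I-\Theta).
\]
The estimate follows, since $\Theta$ commutes with $\Lambda$, $\|\Lambda\| \leqslant 1$ and $\|\Lambda^N(I-\Theta)\| \leqslant \kappa^{-N(m-2)}$.
\end{proof}

\subsection{Trace formula}\label{subsec:flat}

The operator $L^m - A^m = \sum_{j=0}^{m-1}L^jRA^{m-1-j}$ is of trace class, with
\begin{equation}\label{eq:growth}
\|L^m-A^m\|_1 \leqslant m\,\|R\|_1\max(\|L\|,\|A\|)^{m-1}.
\end{equation}

\begin{lemm}\label{lem:trace}
For $m \geqslant 1$ we have $\tr(L^m-A^m) = \sigma_m(s)$.
\end{lemm}

\begin{proof}
Put $g = \e^{-s\tau_m}\tr W_m$ and $\Phi(w) = F^m(w) - w \in \T$. Since $A^m$ has zero diagonal blocks and $L^mf = \e^{-s\tau_m}W_m\cdot(f\circ F^m)$,
\[
\tr(L^m-A^m) = \sum_{k}\tr\,(L^m)_{kk} = \sum_k\int \e^{2\pi i k\cdot\Phi(w)}g(w)\,\dd w .
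\]
As $\dd F^m(w) \in \M$, the map $\Phi$ is a local diffeomorphism. By a finite partition of unity on $\supp g$, the push-forward of $g\,\dd w$ under $\Phi$ has the smooth density
\[
\tilde g(y) = \sum_{\Phi(w)=y}\frac{g(w)}{|\det\dd\Phi(w)|}, \qquad y \in \T.
\]
The integrals above are the Fourier coefficients of $\tilde g$. Their sum is $\tilde g(0) = \sigma_m(s)$.
\end{proof}

\subsection{Holomorphic continuation}\label{subsec:det}

We use three properties of the Fredholm determinant (see \cite[Chapter IV]{GK} and \cite[Chapter 3]{Si}). The function $T \mapsto \det(I+T)$ is holomorphic on $\mathfrak S_1$. One has $\det(I+TB) = \det(I+BT)$ when $T$ is of trace class and $B$ is bounded. Finally, if $B(z)-I$ is holomorphic with values in $\mathfrak S_1$ and $B(z)$ is invertible, then $\partial_z\log\det B = \tr(B^{-1}\partial_zB)$.

\begin{proof}[Proof of Proposition \ref{prop:det}]
By Lemmas \ref{lem:R} and \ref{lem:A}, the function
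\[
Z_N(z,s) = \det\Bigl(I - zR_N\sum_{m\geqslant0}z^m\Lambda^NA^m\Lambda^N\Bigr)
\]
is holomorphic on the open set $\Omega_N = \{(z,s) : |z|\,\|A(s)\| < \kappa^N\}$. Fix $s$ and let $z$ be small. The series equals $\Lambda^N(I-zA)^{-1}\Lambda^N$. Moving the last factor $\Lambda^N$ to the front, we get
\[
Z_N(z,s) = \det\bigl(I - zR(I-zA)^{-1}\bigr) = \det B(z), \qquad B(z) = (I-zL)(I-zA)^{-1}.
\]
The operator $B^{-1}\partial_zB$ is conjugate, by $I-zA$, to
\[
A(I-zA)^{-1} - L(I-zL)^{-1} = -\sum_{m\geqslant1}z^{m-1}(L^m-A^m),
\]
and this series converges in trace norm by \eqref{eq:growth}. Lemma \ref{lem:trace} and $Z_N(0,s)=1$ now show that $Z_N$ satisfies \eqref{eq:Z} for small $z$.

For fixed $s$, the slice of $\Omega_N$ is a disc centred at $0$ or the whole plane. Hence $Z_{N+1} = Z_N$ on $\Omega_N$. The sets $\Omega_N$ increase to $\C^2$, so the functions $Z_N$ define an entire function.
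\end{proof}

\section{Dynamical zeta functions for the Neumann and Dirichlet problems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Choose $\chi \in C_c^\infty(U)$ equal to $1$ on $K$. Apply Proposition \ref{prop:det} to the weights $W^\pm = \chi\,\rho_\pm(\dd F)$, and call $\sigma_m^\pm$ and $Z_\pm$ the resulting functions. All periodic points of $F$ lie in $K$. So \eqref{eq:super}, the chain rule and \eqref{eq:rays} give
\begin{equation}\label{eq:difference}
\frac{\sigma_m^+(s)-\sigma_m^-(s)}{m} = \sum_{m(\gamma)=m}\frac{\e^{-s\tau(\gamma)}}{\mu(\gamma)\,|\det(I-P_\gamma)|^{1/2}} .
\end{equation}

It remains to check convergence. Lemma \ref{lem:trace} and \eqref{eq:growth}, applied with $E=\C$, $W=\chi$ and $s=0$, show that
\[
\sum_{F^m(w)=w}|\det(I-\dd F^m(w))|^{-1} \leqslant C^m
\]
for some $C \geqslant 1$. Increasing $C$, we also have $|\tr W_m^\pm| \leqslant C^m$. Since $\tau_m \geqslant md_0$, it follows that $|\sigma_m^\pm(s)| \leqslant C^{2m}\e^{-md_0\Re s}$ for $\Re s \geqslant 0$. Take $s_0 = d_0^{-1}\log(2C^2)$. For $\Re s > s_0$, the series in \eqref{eq:Z} for $Z_\pm$ converge in the disc $|z|<2$. By analytic continuation in $z$, the identity \eqref{eq:Z} holds throughout this disc, and $Z_\pm$ do not vanish there. The terms on the right of \eqref{eq:difference} are positive for real $s$, so the series in \eqref{eq:zeta} converges absolutely and locally uniformly in the same region. Multiplying \eqref{eq:difference} by $z^m$ and summing over $m$, we conclude that $\zeta = Z_+/Z_-$.
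\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:q}]
Fix $z$ with $|z|=1$. Differentiating in $s$ and using $\tau(\gamma)/\mu(\gamma) = \tau^\sharp(\gamma)$, we find for $\Re s > s_0$
\[
\eta(z,s) := \sum_{\gamma\in\mathcal P}\frac{z^{m(\gamma)}\,\tau^\sharp(\gamma)\,\e^{-s\tau(\gamma)}}{|\det(I-P_\gamma)|^{1/2}} = \frac{\partial_sZ_+(z,s)}{Z_+(z,s)} - \frac{\partial_sZ_-(z,s)}{Z_-(z,s)} .
\]
The entire functions $Z_\pm(z,\cdot)$ are not identically zero. Their logarithmic derivatives are therefore meromorphic on $\C$, with simple poles and integer residues, and the same holds for $\eta(z,\cdot)$. Both statements follow, because
\[
\eta_{\mathrm N} = \eta(1,\cdot), \qquad \eta_{\mathrm D} = \eta(-1,\cdot), \qquad \eta_q = \frac1q\sum_{z^q=1}\eta(z,\cdot). \qedhere
\]
\end{proof}

\end{document}
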